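\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Gr}{\tilde{G}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\tr}{tr}
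\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{The co-ball bundles of dual Grassmannians, and an extension of the dual girth theorem to flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Faifman showed that the quotient Finsler structures which a norm on $\End(\R^n)$ induces on the Grassmannians of $k$-planes and of $(n-k)$-planes have the same Holmes--Thompson volume, girth and length spectrum. We prove that their open co-ball bundles are in fact symplectomorphic. The same holds for any two flag manifolds of a real semisimple group whose parabolic subgroups share a Levi factor. Such flag manifolds also have the same marked length spectrum and topological entropy. The result is sharp: for $1<k<n/2$ there are norms for which the closed co-ball bundles of the two Grassmannians are not symplectomorphic, and the geodesic flows are not even topologically conjugate. The main tool is a common deformation of the two cotangent bundles to a hyperbolic adjoint orbit.
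\end{abstract}

The girth of a finite-dimensional normed space is the length of the shortest centrally symmetric closed curve on its unit sphere. Sch\"affer \cite{Sc} conjectured that a space and its dual have the same girth, and \'Alvarez Paiva \cite{AP} proved this by symplectic methods.

Faifman \cite{F1} found a counterpart for Grassmannians. Let $V$ be an oriented real vector space of dimension $n$, and $\Gr(V,k)$ the manifold of its oriented $k$-planes. The tangent space at $\Lambda$ is $\mathrm{Hom}(\Lambda,V/\Lambda)$, a quotient of $\End(V)$. Hence a norm $\beta$ on $\End(V)$ induces a Finsler structure $\phi_\beta$ on $\Gr(V,k)$, called the \emph{quotient} structure.

\begin{thm*}[Faifman]
The manifolds $(\Gr(V,k),\phi_\beta)$ and $(\Gr(V,n-k),\phi_\beta)$ have the same Holmes--Thompson volume and girth. For smooth and strictly convex $\beta$ they also have the same length spectrum and symmetric length spectrum, with the same ranks of geodesics.
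\end{thm*}

For $k=1$ the reason is that the two geodesic flows are conjugate. For $1<k<n/2$, the symplectomorphism used in \cite{F1} is defined only on covectors of maximal rank, and it has no continuous extension. To our knowledge this is still the strongest result for Grassmannians; the later duality theorems of \cite{F2} concern domains and hypersurfaces in Funk geometry. Our first theorem supplies a global map.

\begin{thm*}
For every norm $\beta$ and every $k$, the open co-ball bundles of $(\Gr(V,k),\phi_\beta)$ and $(\Gr(V,n-k),\phi_\beta)$ are exact symplectomorphic, by a map commuting with orientation reversal.
\end{thm*}

Thus every symplectic invariant of the open co-ball bundle is the same on both sides. The volume is one such invariant; the Gromov width and the Hofer--Zehnder capacity are others.

The natural setting is more general. Let $G$ be a connected real semisimple Lie group. A norm $\beta$ on its Lie algebra $\g$, which need not be symmetric, induces a quotient Finsler structure on each flag manifold $G/P$. Two parabolic subgroups are \emph{associate} if, up to conjugation, they share a Levi factor. The following summarizes Theorems \ref{thm:ball}, \ref{thm:spectrum} and \ref{thm:entropy}.

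\begin{thm*}
Let $P_1,P_2\subset G$ be associate, and let $\beta$ be any norm on $\g$. Then the open co-ball bundles of $(G/P_1,\phi_\beta)$ and $(G/P_2,\phi_\beta)$ are exact symplectomorphic, and corresponding free homotopy classes of loops have the same minimal length. If $\beta$ is smooth and strictly convex, then corresponding classes contain closed geodesics of the same lengths and with the same momenta, and the two geodesic flows have the same topological entropy.
\end{thm*}

We prove this equivariantly on covering spaces, so it contains Faifman's theorem as stated above. For flags in $V$, it says that the dimensions of the successive quotients may be permuted arbitrarily. For example, the flags of types $(1,2,3)$ and $(2,1,3)$ in $\R^6$ are dual in this sense, although projective duality does not relate them. Conversely, if two flag manifolds of $V$ have equal volumes for all $\beta$, their types differ by a permutation (Proposition \ref{prop:converse}).

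One may ask whether a better choice of map would conjugate the geodesic flows, as it does for $k=1$. The answer is negative in every nontrivial case (Theorem \ref{thm:sharp}).

\begin{thm*}
Let $1<k<n/2$. There are symmetric, smooth, strictly convex norms $\beta$, arbitrarily close to the Hilbert--Schmidt norm, for which the geodesic flows of $\Gr(V,k)$ and $\Gr(V,n-k)$ are not topologically conjugate, and the closed co-ball bundles are not symplectomorphic.
\end{thm*}

Domains with symplectomorphic interiors and non-symplectomorphic closures were discovered by Eliashberg and Hofer \cite{EH}. Burns and Hind \cite{BH} observed that their construction can be carried out in $T^*S^2$. Our examples come from a different mechanism.

Several ingredients are borrowed. The identification of a hyperbolic adjoint orbit with a cotangent bundle goes back to Arnold; see \cite{ABB,GGS,MT}. The complex form of Faifman's partial map is the stratified Mukai flop, and deforming the two sides of a flop is a familiar device in algebraic geometry; see \cite{Na}. Our passage to the limit adapts an argument of Pelayo and V\~u Ng\d{o}c \cite{PV}, which produces embeddings; we arrange the cut-offs so that the limit is also onto. The reduction of closed geodesics to fixed points of a group element is taken from \cite{F1}. The equality of volumes is a classical analogue of the known equality of characters of representations induced from associate parabolic subgroups.

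\section{Background from Finsler geometry and Lie theory}

\subsection{Girth and length spectra}

A \emph{norm} is a convex, positively homogeneous function which is positive away from the origin. It is \emph{smooth and strictly convex} if, away from the origin, its square is $C^\infty$ with positive definite Hessian. This property passes to dual norms and to subspaces.

Let $(M,\phi)$ be a Finsler manifold. We write $\alpha$ for the canonical $1$-form on $T^*M$ and $\omega=d\alpha$, and define Hamiltonian fields by $\iota_{X_H}\omega=-dH$. The open co-ball bundle is $B^\circ M=\{\phi^*<1\}$, and its Liouville volume is the Holmes--Thompson volume $v_{HT}(M)$. In the smooth and strictly convex case, the geodesic flow $\theta_s$ is the Hamiltonian flow of $\frac12(\phi^*)^2$ on $S^*M=\{\phi^*=1\}$.

Suppose that $M$ is a Galois covering of a compact Finsler manifold, with deck group $\Gamma$ acting on the right.

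\begin{defn}
Let $\gamma\in\Gamma$. A unit speed geodesic $c$ is \emph{$\gamma$-periodic of length} $\ell>0$ if $c(s+\ell)=c(s)\gamma$ for all $s$. The set of such $\ell$ is denoted $\Spec_\gamma(M)$. For $\gamma\ne1$, put $d_\gamma(M)=\inf_{m}\mathrm{dist}(m,m\gamma)$.
\end{defn}

Iterated geodesics are allowed. For a smooth and strictly convex metric, $d_\gamma=\min\Spec_\gamma$, by the usual minimization of length among loops in the compact quotient. The length spectrum of $M$ is $\Spec_1$. If $\gamma$ is an antipodal map, the symmetric length spectrum is $2\Spec_\gamma$ and the girth is $2d_\gamma$. If $M$ is simply connected, $\gamma\mapsto\Spec_\gamma$ is the marked length spectrum of $M/\Gamma$.

\subsection{Associate parabolic subgroups}

For the structure theory used here see \cite[Chapters VI--VII]{Kn}. Let $G$ be a connected real semisimple Lie group. Its center may be infinite; the facts below then follow from those for $\Ad G$ by taking preimages. We identify $\g^*$ with $\g$ by a positive multiple $\langle\,,\rangle$ of the Killing form. Fix a Cartan decomposition $\g=\fk\oplus\fs$, and let $K$ be the connected subgroup with Lie algebra $\fk$. It contains the center of $G$, and $\Ad K$ is a maximal compact subgroup of $\Ad G$.

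Let $h_1,h_2\in\fs$ be nonzero elements with the same centralizer $\fl\subset\g$. They then have the same centralizer $L\subset G$. Let $\fn_i$ be the sum of the eigenspaces of $\ad h_i$ with positive eigenvalues, and put
\[
\fp_i=\fl\oplus\fn_i,\qquad N_i=\exp\fn_i,\qquad P_i=LN_i .
\]
Up to conjugation, every pair of associate proper parabolic subgroups arises in this way. The group $P_i$ is the normalizer of $\fp_i$, and
\[
\fn_i=\fp_i^\perp,\qquad G=KP_i,\qquad K\cap P_i=K\cap L,\qquad L=(K\cap L)\exp(\fl\cap\fs).
\]

Let $L^0$ be the identity component of $L$, and $K_0=K\cap L^0$. Define
\[
F_i=G/P_i,\qquad M_i=G/L^0N_i,\qquad \Gamma=L/L^0=(K\cap L)/K_0 .
\]
The flag manifold $F_i$ is compact, and we view it as the set of subalgebras conjugate to $\fp_i$. The map $M_i\to F_i$ is a Galois covering with group $\Gamma$, whose action commutes with that of $G$. If $G$ is simply connected, this is the universal covering. Both $M_1$ and $M_2$ are identified with $K/K_0$, compatibly with $K$ and $\Gamma$; the two actions of $G$ are different. In particular, the free homotopy classes of loops in $F_1$ and $F_2$ correspond.

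\subsection{The momentum map}

The cotangent space of $M_i$ at the base point is $\fp_i^\perp=\fn_i$. Hence
\[
T^*M_i=K\times_{K_0}\fn_i,
\]
and $\alpha$ pulls back to the form $\langle X,\kappa^{-1}d\kappa\rangle$ on $K\times\fn_i\ni(\kappa,X)$. The momentum map of the $G$-action is
\[
\mu_i:T^*M_i\to\g,\qquad \mu_i[\kappa,X]=\Ad_\kappa X .
\]
It is $G$-equivariant and $\Gamma$-invariant. It descends to a proper map on
\[
T^*F_i=\{(\fq,T)\in F_i\times\g:\ T\in\fq^\perp\},
\]
where it is simply $(\fq,T)\mapsto T$.

\section{The quotient structure on flag manifolds}

\subsection{Definitions and examples}

\begin{defn}
Let $\beta$ be a norm on $\g$. The \emph{quotient Finsler structure} $\phi_\beta$ on $M_i$ and on $F_i$ assigns to each tangent space the quotient norm under the infinitesimal action $\g\to T_mM_i$. Equivalently, $\phi_\beta^*=\beta^*\circ\mu_i$.
\end{defn}

\begin{example}\label{ex:flags}
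Let $G=SL(V)$ with the trace form, and let $V=V_1\oplus\dots\oplus V_r$ be an orthogonal decomposition, $\dim V_a=n_a$. Let $h_1$ and $h_2$ each act on the $V_a$ by distinct scalars. If the scalars of $h_1$ decrease, $F_1$ is the manifold of flags whose successive quotients have dimensions $(n_1,\dots,n_r)$. By ordering the scalars of $h_2$ differently, we obtain as $F_2$ the flags of any permuted type.

A norm on $\End(V)$ induces a quotient norm on $\End(V)/\R\,\mathrm{Id}\simeq\mathfrak{sl}(V)$. Since scalars act trivially, the two norms give the same Finsler structure.

For $r=2$ and $h_2=-h_1$ we get $M_1=\Gr(V,k)$ and $M_2=\Gr(V,n-k)$, and $\Gamma=\mathbb Z/2$ reverses orientations. A covector is a pair $(\Lambda,T)$ with $\Img T\subset\Lambda\subset\Ker T$, and its momentum is $T$. This is the setting of \cite{F1}.
\end{example}

Suppose that $\beta$ is smooth and strictly convex. Put $H=\frac12(\beta^*)^2$, and let $\nabla H$ be its gradient with respect to $\langle\,,\rangle$. For $T\ne0$, define $T_s\in\g$ and $g_s(T)\in G$ by
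\begin{equation}\label{eq:flow}
\dot T_s=[\nabla H(T_s),T_s],\quad T_0=T;\qquad
\dot g_s\,g_s^{-1}=\nabla H(T_s),\quad g_0=1 .
\end{equation}
The function $H(T_s)$ is constant, so the solutions exist for all $s$. Moreover $T_s=\Ad_{g_s}T$, since both sides solve the same linear equation. The next lemma is the standard description of collective motion \cite{GS}.

\begin{lem}\label{lem:flow}
If $x\in S^*M_i$ and $\mu_i(x)=T$, then $\theta_s(x)=g_s(T)\,x$.
\end{lem}

\begin{proof}
At a point $y$, the function $H\circ\mu_i$ has the same differential as $\langle\mu_i,\xi\rangle$, where $\xi=\nabla H(\mu_i(y))$ is held fixed. So its Hamiltonian field at $y$ is the fundamental field of $\xi$. The curve $g_s(T)x$ has momentum $T_s$, and by \eqref{eq:flow} it is an integral curve.
\end{proof}

Note that $g_s(T)$ does not depend on $i$. We call $T_s$ the \emph{momentum curve} of the geodesic. It stays in a single adjoint orbit. For Grassmannians, the rank of the geodesic is by definition the rank of $T_s$.

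\subsection{A common deformation}

Put $h=h_1$. We identify both cotangent bundles with $G/L^0$, which covers the adjoint orbit of $h$. For one parabolic subgroup this is the construction of \cite{ABB,GGS,MT}. We include a proof, since we use the same $h$ for both subgroups and need to keep track of the momentum.

\begin{prop}\label{prop:deform}
There is a smooth family of symplectomorphisms $\Phi_t:T^*M_1\to T^*M_2$, $t>0$, which commute with $K$ and $\Gamma$, restrict to the identity on the zero section $K/K_0$, and satisfy
\begin{equation}\label{eq:close}
\mu_2(\Phi_t x)-\mu_1(x)\in t\,(\Ad_Kh-\Ad_Kh)\qquad\text{for all }x\in T^*M_1 .
\end{equation}
\end{prop}

\begin{proof}
The operator $\ad h$ commutes with $\ad h_i$ and has kernel $\fl$. So it preserves the grading of $\fn_i$ by the eigenvalues of $\ad h_i$, and it is invertible on $\fn_i$. Each graded component of $\Ad_{\exp U}h-h$, $U\in\fn_i$, is the corresponding component of $[U,h]$ plus a polynomial in the lower components of $U$. Solving for these successively, we see that $\nu\mapsto\Ad_\nu h-h$ is a diffeomorphism $N_i\to\fn_i$. It intertwines the conjugation actions of $L$. Define
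\[
j_{i,t}:T^*M_i\to G/L^0,\qquad j_{i,t}[\kappa,X]=\kappa\nu L^0,\quad\text{where }\Ad_\nu(th)=th+X .
\]
The bundle $G/L^0\to M_i=K/K_0$ is $K$-homogeneous with fiber $N_i$, so it equals $K\times_{K_0}N_i$. Hence $j_{i,t}$ is a diffeomorphism. It commutes with $K$ and $\Gamma$, and $j_{i,t}[\kappa,0]=\kappa L^0$.

Consider the $1$-form $\eta=\langle h,g^{-1}dg\rangle$ on $G$. It is right $L$-invariant. On left invariant fields, $d\eta(U,W)=-\langle[h,U],W\rangle$, which vanishes for $U\in\fl$. Therefore $d\eta$ descends to a $2$-form $\sigma$ on $G/L^0$. Since $h$ is orthogonal to $\fk$ and to $\fn_i$, the pull-back of $t\eta$ under $(\kappa,X)\mapsto\kappa\nu$ is
\[
\langle\Ad_\nu(th),\kappa^{-1}d\kappa\rangle+\langle th,\nu^{-1}d\nu\rangle=\langle X,\kappa^{-1}d\kappa\rangle .
\]
Thus $j_{i,t}^*(t\sigma)=\omega$, and $\Phi_t=j_{2,t}^{-1}\circ j_{1,t}$ is a symplectomorphism. It depends smoothly on $t$, because $\Phi_t(x)=t\,\Phi_1(x/t)$.

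Finally, the map $gL^0\mapsto\Ad_g(th)$ sends $j_{i,t}[\kappa,X]$ to $\mu_i[\kappa,X]+t\Ad_\kappa h$. Comparing the two expressions at the point $j_{1,t}(x)=j_{2,t}(\Phi_tx)$ gives \eqref{eq:close}.
\end{proof}

\subsection{Main theorems}

In general $\Phi_t$ has no continuous limit as $t\to0$. We correct it by Hamiltonian diffeomorphisms, in the manner of \cite{PV}.

\begin{thm}\label{thm:ball}
For any norm $\beta$ on $\g$ there is a $\Gamma$-equivariant symplectomorphism
\[
\Psi:B^\circ(M_1,\phi_\beta)\to B^\circ(M_2,\phi_\beta)
\]
which is the identity on the zero section, and for which $\Psi^*\alpha-\alpha$ is exact. The same holds for the quotients $M_1/\Delta$ and $M_2/\Delta$ by any subgroup $\Delta\subset\Gamma$.
\end{thm}

\begin{proof}
Let $f_i=\beta^*\circ\mu_i$. This function is continuous, and its sublevel sets are compact modulo $\Gamma$. The set $\Ad_Kh$ is compact, so after rescaling $h$ we get from \eqref{eq:close} that
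\begin{equation}\label{eq:f}
|f_2\circ\Phi_t-f_1|\le t .
\end{equation}

Define a vector field $\xi_t$ on $T^*M_2$ by $\partial_t\Phi_t=\xi_t\circ\Phi_t$. The form $\iota_{\xi_t}\omega$ is closed and $\Gamma$-invariant, and it vanishes on the zero section. Integrating it along the rays of the fibers gives a $\Gamma$-invariant Hamiltonian $E_t$ for $\xi_t$, smooth in all variables.

For $j\ge1$ put
\[
t_j=10^{-j},\qquad C_j=\{f_1\le1-4t_j\},\qquad D_j=\{f_2\le1-5t_j\}.
\]
Choose a smooth $\Gamma$-invariant function $\chi_j$ which equals $1$ near $\{f_2\le1-3t_j\}$ and is supported in $\{f_2<1-2t_j\}$. Let $\psi_j$ be the flow of $\chi_jE_t$ from time $t_{j+1}$ to time $t_j$. It is globally defined, since the support is compact modulo $\Gamma$, and it commutes with $\Gamma$.

If $x\in C_j$ and $t_{j+1}\le t\le t_j$, then $f_2(\Phi_tx)\le1-3t_j$ by \eqref{eq:f}. So $t\mapsto\Phi_tx$ is a trajectory of $\chi_jE_t$, and
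\[
\psi_j\circ\Phi_{t_{j+1}}=\Phi_{t_j}\quad\text{on }C_j .
\]
Consequently the symplectomorphisms $\Psi_j=\psi_1\circ\dots\circ\psi_{j-1}\circ\Phi_{t_j}$ satisfy $\Psi_{j+1}=\Psi_j$ on $C_j$. The interiors of the $C_j$ exhaust $B^\circ M_1$, so the $\Psi_j$ define a $\Gamma$-equivariant symplectic embedding $\Psi$ of $B^\circ M_1$. Its image lies in $B^\circ M_2$, because $\Phi_{t_j}(C_j)\subset B^\circ M_2$ and every $\psi_a$ preserves $B^\circ M_2$.

To see that $\Psi$ is onto, note that $\Phi_{t_j}(C_j)\supset D_j$ by \eqref{eq:f}. For $a<j$, the support of $\psi_a$ lies in $\{f_2<1-20t_j\}\subset D_j$, so $\psi_a(D_j)=D_j$. Hence $\Psi(C_j)\supset D_j$, and the $D_j$ exhaust $B^\circ M_2$.

On $C_1$ we have $\Psi=\Phi_{t_1}$, so $\Psi$ is the identity on the zero section. The closed form $\Psi^*\alpha-\alpha$ restricts to zero there, and $B^\circ M_1$ deformation retracts onto the zero section. So this form is exact. By equivariance, $\Psi$ descends to the quotients by $\Delta$, where the same argument applies.
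\end{proof}

\begin{cor}\label{cor:volume}
For any norm $\beta$, one has $v_{HT}(F_1,\phi_\beta)=v_{HT}(F_2,\phi_\beta)$ and $v_{HT}(M_1,\phi_\beta)=v_{HT}(M_2,\phi_\beta)$.
\end{cor}

We turn to closed geodesics. The map $\Psi$ says nothing directly about the boundary, so we go back to $\Phi_t$. The following statement involves no norm.

\begin{prop}\label{prop:fixed}
Let $T\in\g$, $g\in G$ and $\gamma\in\Gamma$. The equations
\[
\mu_i(x)=T,\qquad gx=x\gamma
\]
have a solution $x\in T^*M_i$ for $i=1$ if and only if they have one for $i=2$. In particular, $\mu_1$ and $\mu_2$ have the same image.
\end{prop}

\begin{proof}
By symmetry, it suffices to start from a solution $x\in T^*M_1$. Write $g=g_e\exp(Z)\exp(Y)$ as in Fact \ref{fact:jordan}. After moving $x$, $T$ and $g$ by a common element of $G$, we may assume that $g_e\in K$.

The image $(\fq,T)\in T^*F_1$ of $x$ is fixed by $g$. By Fact \ref{fact:jordan}, $\ad Y$ and $\ad Z$ preserve $\fq$ and annihilate $T$. So the groups $\exp(\R Y)$ and $\exp(\R Z)$ fix $(\fq,T)$. Being connected, they also fix $x$. Therefore $g_ex=x\gamma$.

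Let $E=\{y\in T^*M_2:g_ey=y\gamma\}$, and let $\bar E$ be its image in $T^*F_2$. We claim that $\bar E$ is closed. For a point $y$ lying over the fixed set of $g_e$ in $T^*F_2$, there is a unique $\gamma(y)\in\Gamma$ with $g_ey=y\gamma(y)$. This element is locally constant in $y$, and $\gamma(y\delta)=\delta^{-1}\gamma(y)\delta$. So $\bar E$ is the part of the fixed set where $\gamma(y)$ is conjugate to $\gamma$, which is closed.

Since $\Phi_t$ commutes with $K$ and $\Gamma$, we have $\Phi_t(x)\in E$. By \eqref{eq:close}, $\mu_2(\Phi_tx)\to T$ as $t\to0$. As $\mu_2$ is proper on $T^*F_2$, the set
\[
S=\bar E\cap\mu_2^{-1}(T)
\]
is nonempty and compact. It is invariant under $\exp(\R Y)$ and $\exp(\R Z)$, because these groups commute with $g_e$ and fix $T$.

The Pl\"ucker map $(\fq,T)\mapsto\wedge^d\fq$, $d=\dim\fp_2$, embeds $S$ in $\mathbb P(\wedge^d\g)$, equivariantly for these two groups. On $\wedge^d\g$, the operators $Y$ and $Z$ commute, $Y$ is diagonalizable over $\R$, and $Z$ is nilpotent. Take any $[w]\in S$. The limit $[w']=\lim_{s\to\infty}\exp(sY)[w]$ exists, lies in $S$, and is an eigenline of $Y$. Next, $\lim_{s\to\infty}\exp(sZ)[w']=[Z^aw']$, where $a$ is maximal with $Z^aw'\ne0$. This is a point of $S$ fixed by both groups.

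Lift this point to $y\in E$. By connectedness again, both groups fix $y$. Hence $gy=g_ey=y\gamma$ and $\mu_2(y)=T$. The last assertion is the case $g=1$, $\gamma=1$.
\end{proof}

\begin{thm}\label{thm:spectrum}
Let $\beta$ be smooth and strictly convex, and let $\gamma\in\Gamma$. For every $\gamma$-periodic geodesic of $(M_1,\phi_\beta)$ there is a $\gamma$-periodic geodesic of $(M_2,\phi_\beta)$ with the same length and the same momentum curve, and conversely. In particular, $\Spec_\gamma(M_1)=\Spec_\gamma(M_2)$.

For an arbitrary norm $\beta$ and $\gamma\ne1$, one has $d_\gamma(M_1)=d_\gamma(M_2)$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:flow}, a covector $x\in S^*M_i$ with momentum $T$ generates a $\gamma$-periodic geodesic of length $\ell$ exactly when $g_\ell(T)x=x\gamma$. Its momentum curve is determined by $T$. Apply Proposition \ref{prop:fixed} with $g=g_\ell(T)$.

Taking minima, we get $d_\gamma(M_1)=d_\gamma(M_2)$ for smooth and strictly convex norms. Any norm lies within a factor $1+\epsilon$ of such a norm, and this changes $d_\gamma$ by at most the same factor.
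\end{proof}

\begin{rem}
In the Grassmannian case of Example \ref{ex:flags}, Theorem \ref{thm:ball} is the first of our theorems in the introduction. Corollary \ref{cor:volume} and Theorem \ref{thm:spectrum} then give Faifman's theorem as quoted there. For Grassmannians, \cite{F1} also describes a bijection between the closed geodesics. We do not claim a bijection for general $G$. We will see in Section \ref{sec:sharp} that even for Grassmannians it cannot always be a homeomorphism.
\end{rem}

\begin{thm}\label{thm:entropy}
For smooth and strictly convex $\beta$, the geodesic flows of $(F_1,\phi_\beta)$ and $(F_2,\phi_\beta)$ have the same topological entropy.
\end{thm}

\begin{proof}
By Proposition \ref{prop:fixed}, the compact set $\mathcal N=\mu_i(S^*F_i)$ does not depend on $i$. The map $\mu_i$ takes the geodesic flow to the flow $T\mapsto T_s$ on $\mathcal N$. Bowen's inequality \cite[Theorem 17]{Bo} for the time-one maps gives
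\[
h_{top}(\mathcal N)\le h_{top}(S^*F_i)\le h_{top}(\mathcal N)+\sup_{T\in\mathcal N}h_{top}\big(\theta_1,\mu_i^{-1}(T)\big).
\]
The last term is the exponential growth rate of separated subsets of a fiber. Embed $S^*F_i$ in $\mathbb P(\wedge^d\g)\times\g$ as above. Points of $\mu_i^{-1}(T)$ have equal second coordinates at all times. By Lemma \ref{lem:flow}, their first coordinates are moved by the same projective maps $g_1(T),g_2(T),\dots$. By Lemma \ref{lem:warren} the growth is polynomial, so the last term vanishes. Thus both entropies equal $h_{top}(\mathcal N)$.
\end{proof}

\subsection{A converse for flags in a vector space}

\begin{prop}\label{prop:converse}
Two flag manifolds of $V$ have equal Holmes--Thompson volumes for all symmetric norms on $\End(V)$ if and only if their types differ by a permutation.
\end{prop}

\begin{proof}
One direction is Corollary \ref{cor:volume}. For the other, let $F$ have type $(n_1,\dots,n_r)$ and dimension $d$. Let $|\cdot|$ be the Hilbert--Schmidt norm, and $S$ its unit sphere. Let $m$ be the image under $\mu/|\mu|$ of the Liouville measure on $\{0<|\mu|\le1\}$. It is an even measure with support $S\cap\mu(T^*F)$, and by homogeneity
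\[
v_{HT}(F,\phi_\beta)=\int_S\beta^*(T)^{-d}\,dm(T).
\]
Rescaling $\beta$ recovers $d$. For any smooth even function $u$ on $S$, the function $|T|(1+\epsilon u(T/|T|))$ is a norm when $\epsilon$ is small. Taking it as $\beta^*$ and differentiating at $\epsilon=0$ recovers $\int u\,dm$. So the volumes determine $m$, and hence the cone $\mu(T^*F)$.

By Proposition \ref{prop:fixed}, we may assume that $n_1\ge\dots\ge n_r$. Every $T$ in the cone satisfies $\dim\Ker T^a\ge n_1+\dots+n_a$. Equality holds for all $a$ if $T$ kills $V_1$ and maps each $V_{a+1}$ injectively into $V_a$. Thus the cone determines the numbers $n_a$.
\end{proof}

\section{The geodesic flows of dual Grassmannians}\label{sec:sharp}

Let $V=\R^n$ be Euclidean, and fix $1<k<n/2$. Throughout, $l$ stands for either $k$ or $n-k$. We construct a norm for which the two spaces of closed geodesics of length $2\pi$ are not homeomorphic.

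\subsection{Geodesics of rank one}

Call a smooth map $A:\Gr(V,2)\to\End(V)$ \emph{admissible} if:
\begin{itemize}
\item $A(\Pi)$ vanishes on $\Pi$ and takes values in $\Pi^\perp$;
\item $A(\Pi)$ is traceless and has only real eigenvalues;
\item $A(\overline\Pi)=-A(\Pi)$, where the bar denotes reversal of orientation.
\end{itemize}
For such a map, consider the compact space
\[
Y_l(A)=\{(\Pi,E):\ \Pi\in\Gr(V,2),\ E\subset\Pi^\perp,\ \dim E=l-1,\ A(\Pi)E\subset E\},
\]
in which $E$ is not oriented.

\begin{lem}\label{lem:realize}
Let $A$ be admissible. There are symmetric, smooth, strictly convex norms $\beta$, arbitrarily $C^\infty$-close to the Hilbert--Schmidt norm on the unit sphere, such that the following holds for both values of $l$. The fixed set $Z_l$ of $\theta_{2\pi}$ in $S^*\Gr(V,l)$ consists of orbits of least period $2\pi$, and the space of these orbits is homeomorphic to $Y_l(A)$.
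\end{lem}

\begin{proof}
Let $\Sigma=\{uv^t:|u|=|v|=1,\ u\perp v\}$. This is a compact submanifold of the unit sphere of $\End(V)$. For $T=uv^t$, let $\Pi(T)$ be the plane with oriented basis $(u,v)$; then $\Pi(-T)=\overline{\Pi(T)}$. Using the nearest point retraction, extend $\Pi$ to a smooth $0$-homogeneous map with the same symmetry on a symmetric conic neighborhood of $\Sigma$. Let $\chi$ be a smooth, even, $0$-homogeneous cut-off function, supported in this neighborhood and equal to $1$ near $\Sigma$. Put
\[
f(T)=\chi(T)\,|T|\,\tr\big(A(\Pi(T))\,T\big),\qquad \rho(T)=\frac{|\wedge^2T|^2}{|T|^2},
\]
\[
H=\tfrac12|T|^2+\delta f+\epsilon\rho .
\]
The functions $f$ and $\rho$ are even, $2$-homogeneous, and smooth away from $0$. For small $\delta,\epsilon>0$, the Hessian of $H$ is positive definite. So $H=\frac12(\beta^*)^2$ for a symmetric, smooth, strictly convex norm $\beta$, as close to $|\cdot|$ as we wish.

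Fix $\delta$. The covectors of rank at least two form an open set, invariant under the flow, on which $\rho\circ\mu>0$. By Lemma \ref{lem:sard}, we can choose $\epsilon$ so that neither $Z_k$ nor $Z_{n-k}$ contains such a covector.

It remains to study covectors of rank one. Both $f$ and $\rho$ vanish on $\Sigma$, so the unit covectors of rank one are those with momentum in $\Sigma$. Let $T=uv^t\in\Sigma$ and $\Pi=\Pi(T)$. Then $\nabla\rho(T)=0$. If $Q$ denotes the orthogonal projection to $\Pi^\perp$, then $A=QAQ$, while $Qu=0$ and $v^tQ=0$. By the Leibniz rule, $\tr(dA\cdot T)=v^t(dA)u=0$. Therefore $\nabla f(T)=A(\Pi)$, and
\[
\nabla H(T)=vu^t+\delta A(\Pi).
\]

A covector with momentum $T$ is a pair $(\R u\oplus E,\,uv^t)$, where $E$ is an oriented $(l-1)$-plane in $\Pi^\perp$. Put $u_s=u\cos s+v\sin s$ and $v_s=v\cos s-u\sin s$. Substitution in \eqref{eq:flow} shows that $T_s=u_sv_s^t$, that $g_su=u_s$, and that $g_s=e^{s\delta A(\Pi)}$ on $\Pi^\perp$. By Lemma \ref{lem:flow},
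\[
\theta_s(\R u\oplus E,\ uv^t)=\big(\R u_s\oplus e^{s\delta A(\Pi)}E,\ u_sv_s^t\big).
\]
Since the eigenvalues of $A(\Pi)$ are real, $A(\Pi)$ is a polynomial in $e^{2\pi\delta A(\Pi)}$. So the covector lies in $Z_l$ if and only if $A(\Pi)E\subset E$.

In that case $E$ stays constant along the orbit. The momentum first returns at time $\pi$, when the orientation of $\R u_s\oplus E$ has been reversed. So the least period is $2\pi$. The map $Z_l\to Y_l(A)$ which records $\Pi$ and the unoriented plane $E$ is continuous and onto, and its fibers are exactly the orbits. By compactness it induces the required homeomorphism.
\end{proof}

\subsection{Invariant subspaces in a family}

A single operator on $\R^m$ has homeomorphic spaces of invariant $j$-planes and invariant $(m-j)$-planes, because it is conjugate to its transpose. This is the fact behind the argument of \cite{F1}. It fails in families.

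\begin{lem}\label{lem:family}
There is an admissible $A$ for which $Y_k(A)$ and $Y_{n-k}(A)$ are not homeomorphic.
\end{lem}

\begin{proof}
Put $m=n-2$ and $j=k-1$. Then $1\le j<m/2$, and $l-1$ is either $j$ or $m-j$. Write $\R^m=U_0\oplus U_1$, where $U_0$ is spanned by the first $j$ coordinate vectors and $U_1$ by the others. For $r>0$, let $R_r$ act as $1$ on $U_0$ and as $r$ on $U_1$.

Let $w_a=(1,a,\dots,a^{m-1})$ for $1\le a\le m$, and let $W_I$ be the span of $\{w_a:a\in I\}$. By the Vandermonde determinant, the $w_a$ form a basis, and $W_I$ projects onto $U_0$ whenever $|I|\ge j$. For such $I$,
\[
E_I:=\lim_{r\to0}R_rW_I=U_0\oplus(W_I\cap U_1).
\]
If $|I|=j$, then $E_I=U_0$. For $|I|=m-j$, the spaces $E_I$ are not all equal. Indeed, $E_I\cap U_1\subset W_I$ has dimension $m-2j>0$, whereas the intersection of all these $W_I$ is zero.

Let $C$ be a traceless operator with eigenvectors $w_a$ and distinct real eigenvalues. Choose a closed coordinate ball $D=\{|z|\le1\}$ in $\Gr(V,2)$, disjoint from the ball $D'$ obtained from it by reversing orientations. Identify $\Pi^\perp$ smoothly with $\R^m$ over $D$. In the interior of $D$, set
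\[
A(z)=e^{-1/r}R_r\,C\,R_r^{-1}\ \text{ on }\Pi^\perp,\qquad r=1-|z|^2 .
\]
Define $A$ in the interior of $D'$ by oddness, and put $A=0$ elsewhere. The factor $e^{-1/r}$ makes $A$ smooth, so $A$ is admissible.

Let $d=\dim\Gr(V,2)$. Let $Y_l^\circ\subset Y_l(A)$ be the set of points with a neighborhood homeomorphic to $\R^d$. Over the interior of $D$, the space $Y_l(A)$ is the disjoint union of the graphs $z\mapsto R_rW_I$ with $|I|=l-1$, and likewise over $D'$. These graphs lie in $Y^\circ_l$. Every neighborhood of any other point contains an open piece of the full Grassmann bundle over the complement of $D\cup D'$. That bundle has dimension $d+j(m-j)>d$. By invariance of domain, $Y_l^\circ$ is exactly the union of the graphs.

The closure of the graph indexed by $I$ is obtained by adding $\partial D\times\{E_I\}$. So two such closures over $D$ meet exactly when their limits $E_I$ agree. It follows that the closure of $Y_l^\circ$ has
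\[
2\cdot\#\{E_I:|I|=l-1\}
\]
connected components. This number is a topological invariant of $Y_l(A)$. It equals $2$ for $l=k$, and it is at least $4$ for $l=n-k$.
\end{proof}

\begin{thm}\label{thm:sharp}
Let $1<k<n/2$. There are symmetric, smooth, strictly convex norms $\beta$ on $\End(V)$, arbitrarily $C^\infty$-close to the Hilbert--Schmidt norm, such that for $(\Gr(V,k),\phi_\beta)$ and $(\Gr(V,n-k),\phi_\beta)$:
\begin{enumerate}
\item the spaces of oriented closed geodesics of length $2\pi$ are not homeomorphic;
\item no homeomorphism of the co-sphere bundles conjugates the geodesic flows;
\item the closed co-ball bundles are not symplectomorphic.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:realize} to the map $A$ of Lemma \ref{lem:family}. This gives (1). A conjugacy would map $Z_k$ onto $Z_{n-k}$ and orbits to orbits, so (2) follows.

A symplectomorphism of the closed co-ball bundles preserves the characteristics of the boundary, which are the orbits of the geodesic flow. The oriented Grassmannians are simply connected, so it also preserves the integral of $\alpha$ over loops. On a closed orbit this integral is the period. Hence the symplectomorphism again maps $Z_k$ onto $Z_{n-k}$ and orbits to orbits, contradicting (1).
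\end{proof}

\begin{rem}
For $k=1$ the two flows are conjugate for every smooth and strictly convex $\beta$ by \cite{F1}, and for $k=n/2$ the two manifolds coincide. Theorem \ref{thm:sharp} shows that these are the only such cases with $k\le n/2$.
\end{rem}

\appendix
\section{Appendix}

\subsection{The real Jordan decomposition}

We use the following standard fact; see \cite[Chapter IX, \S7]{He}.

\begin{fact}\label{fact:jordan}
Every $g\in G$ is a product $g_e\exp(Z)\exp(Y)$, where $g_e$ is conjugate to an element of $K$, $\ad Y$ is diagonalizable over $\R$, $\ad Z$ is nilpotent, $[Y,Z]=0$, and $\Ad g_e$ fixes $Y$ and $Z$. The operators $\ad Y$ and $\ad Z$ preserve every subspace invariant under $\Ad g$, and annihilate every vector fixed by $\Ad g$.
\end{fact}

Here $\ad Y$ and $\ad Z$ are the logarithms of the hyperbolic and unipotent parts of the automorphism $\Ad g$. They are derivations, hence inner. They are also polynomials in $\Ad g$, vanishing on its fixed vectors. The remaining factor $\Ad g_e$ generates a relatively compact subgroup of $\Ad G$, so it is conjugate into $\Ad K$.

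\subsection{Avoiding a given period}

This is a variant of the usual proof that an action spectrum has measure zero.

\begin{lem}\label{lem:sard}
Let $M$ be a compact manifold. Let $\phi_\epsilon^*$ be a smooth family of positive $1$-homogeneous functions on the complement of the zero section in $T^*M$, with Hamiltonian flows $\theta^\epsilon_s$. Let $X$ be an open set, invariant under all these flows, on which $\partial_\epsilon\phi^*_\epsilon>0$. Fix $\ell>0$. Then for almost every $\epsilon$, the map $\theta^\epsilon_\ell$ has no fixed point in $X$.
\end{lem}

On the level $\phi_\epsilon^*=1$, the flow of $\phi_\epsilon^*$ is that of $\frac12(\phi_\epsilon^*)^2$. So the lemma applies to geodesic flows.

\begin{proof}
Regard the Hamiltonian fields as a single field $\xi$ on the space of pairs $(\epsilon,x)$. Euler's identity gives $\alpha(\xi)=\phi^*_\epsilon$. By Cartan's formula, $\mathcal L_\xi\alpha=\partial_\epsilon\phi_\epsilon^*\,d\epsilon$. Hence the map $\Theta(\epsilon,x)=\theta^\epsilon_\ell(x)$ satisfies
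\[
\Theta^*\alpha-\alpha=a\,d\epsilon,\qquad a=\int_0^\ell\partial_\epsilon\phi^*_\epsilon(\theta_s^\epsilon x)\,ds>0\quad\text{for }x\in X .
\]
Near a solution of $\Theta(\epsilon,x)=x$, use cotangent coordinates $x=(q,p)$ and write $\Theta=(Q,P)$. Put $b=p\cdot(Q-q)$. At every solution in this neighborhood, $b=0$ and $db=P\,dQ-p\,dq=a\,d\epsilon$. So every such solution is a critical point of the smooth function $\epsilon-b/a$, with critical value $\epsilon$. Countably many such neighborhoods cover all solutions, and Sard's theorem finishes the proof.
\end{proof}

\subsection{Separated sets for projective maps}

\begin{lem}\label{lem:warren}
Let $W$ be a Euclidean space of dimension $D$, and let $0<\epsilon<1$. There is a constant $c$ with the following property. Suppose $a_1,\dots,a_m\in GL(W)$, and $S\subset\mathbb P(W)$ is a set any two points of which are taken to angular distance greater than $\epsilon$ by some $a_j$. Then $|S|\le c\,m^D$.
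\end{lem}

\begin{proof}
Cover $\mathbb P(W)$ by open balls of radius $\epsilon/2$ centered at unit vectors $e_1,\dots,e_r$. These balls are the sets $\{q_b>0\}$, where $q_b(w)=(w,e_b)^2-\cos^2(\epsilon/2)|w|^2$. Distinct points of $S$ must give distinct sign vectors for the $rm$ quadratic forms $q_b\circ a_j$. By Warren's theorem, in the form that allows zero signs \cite{Wa,PR}, $N$ real polynomials of bounded degree in $D$ variables realize $O(N^D)$ sign vectors.
\end{proof}

\end{document}
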